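# Skew topological transitions in disordered Su-Schrieffer-Heeger variants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Su-Schrieffer-Heeger (SSH) chains made of independent random cells of any size. We find the necessary and sufficient condition for an edge state to stay at a prescribed energy $E_*$. It is one equation per cell, and it does not require a hidden SSH structure. When the decay factor of this state fluctuates, the transitions at which the state appears fall into two classes. One has the familiar SSH laws. In the other, which is generic in the four-bond chain, the transfer matrices do not commute. The critical localization length is then halved, and the Dyson spike in the density of states has twice the SSH weight. This weight is shared in a ratio $p:(1-p)$ between the two sides of $E_*$. We prove scaling laws across both kinds of transition, show that $p$ takes every value in $[0,1]$, and evaluate $p$ at weak disorder.

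## I. Introduction

The SSH chain [1] has an edge state whose energy is unaffected by disorder in the hoppings. The state appears at a topological transition, and the two phases have been distinguished experimentally with cold atoms [2].

Larger unit cells also allow edge states at nonzero energy. Bid and Chakrabarti [3] decimated the four-bond chain SSH$_4$, with hoppings $t_a,t_b,t_c,t_d$. They found an effective SSH model when $t_a^2+t_d^2=t_b^2+t_c^2$, with a transition at $t_at_b=t_ct_d$. They argued that such correlations are needed for transitions and protected edge states, and that they define a common universality class. For the longer chains SSH$_{2n+2}$ they expected increasingly complicated conditions. Related protection mechanisms include hidden sublattice symmetry [4], sub-symmetry [5], and full or partial latent symmetry [6,7]. Disorder in such models is studied in Refs. [8,9].

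At a disordered SSH transition the density of states has the singularity discovered by Dyson [10] and proved for general disorder by Kotowski and Virág [11]. The closest earlier results are those of De Moor, Sadel and Schulz-Baldes [12,13]. They obtained the spike and the localization length for random cells whose transfer matrices *commute* at the critical energy. A hidden SSH structure supplies exactly this property.

What is the weakest correlation that fixes the energy of an edge state, and what does the transition look like when nothing more is imposed? We answer both questions for every cell size. Only one common eigenvector of the transfer matrices is needed. When there is no second one, we find an asymmetric spike that the commuting theory does not cover. Our method also treats the generic critical points of "neither rotating nor confined type" left open in Ref. [13].

Some ingredients have precedents. Matching a random walk to invariant measures at its two ends goes back to Derrida and Hilhorst, and was made rigorous for positive matrices in Refs. [14]. Our flux identity is a discrete form of Tanaka's formula. A fully one-sided spike occurs at the bottom of the spectrum of Dyson's harmonic chain [10]. White-noise relatives of our problem are studied in Refs. [15,16].

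Section II reduces the chain to a random map, and Section III analyses that map. Section IV gives the scaling laws, and Section V treats the edge states. Section VI describes a realization controlled by magnetic flux, and Section VII concludes.

## II. SSH$_{2n+2}$ to a random map: the reduction and the two classes

The chain consists of independent, identically distributed cells of $N\ge2$ sites, and obeys

$$(E-V_j)\psi_j=t_{j-1}\psi_{j-1}+t_j\psi_{j+1}. \tag{1}$$

The potentials lie in a fixed bounded set, and the hoppings lie in a fixed compact subset of $(0,\infty)$. Within a cell they may be correlated in any way. We call the law of one cell an *ensemble* and write $\langle\cdot\rangle$ for averages. The SSH$_{2n+2}$ chain has $N=2n+2$ and $V_j=0$.

Eliminating the amplitudes inside a cell gives

$$\binom{\psi_{N+1}}{t_N\psi_N}=T(E)\binom{\psi_1}{t_0\psi_0},\qquad T=S_N\cdots S_1,\qquad S_j=\frac1{t_j}\begin{pmatrix}E-V_j&-1\\ t_j^2&0\end{pmatrix}. \tag{2}$$

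Let $\gamma(E)$ be the Lyapunov exponent of these matrices, which is the inverse localization length in cells. Let $\mathcal N(E)$ be the integrated density of states per cell.

The matrix $T$ acts by a Möbius map $g_E$ on $x=\psi_1/(t_0\psi_0)$, a point of the circle $\mathbb R\cup\{\infty\}$. One site acts as $x\mapsto(E-V_j-1/x)/t_j^2$, so the chain rule gives

$$\partial_Eg_E(x)=\frac{\psi_1^2+\dots+\psi_N^2}{(t_N\psi_N)^2}>0. \tag{3}$$

Section V will show that the following condition is necessary for an edge state at a fixed energy $E_*$.

> **(P)** In almost every cell, $E_*$ is an eigenvalue of the isolated segment of sites $1,\dots,N-1$.

This is the single equation $T_{21}(E_*)=0$. If $\chi$ is the normalized eigenvector of the segment, then

$$T(E_*)=\begin{pmatrix}\lambda&\omega\\0&1/\lambda\end{pmatrix},\qquad \lambda=-\frac{t_{N-1}\chi_{N-1}}{t_N\chi_1},\qquad g_{E_*}(x)=\lambda^2x+\lambda\omega. \tag{4}$$

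Put $\mu=\langle\ln|\lambda|\rangle$ and $\sigma^2=\operatorname{Var}\ln|\lambda|$. The triangular form gives $\gamma(E_*)=|\mu|$. We assume $\sigma>0$ and call the ensemble *critical* if $\mu=0$. There are two possibilities.

- **SSH class.** The maps (4) have a common finite fixed point $x_0$. The matrices $T(E_*)$ are then simultaneously diagonalizable.
- **Skew class.** There is no such point.

As an illustration, take SSH$_4$ with its bonds in the order $b,c,d,a$. For $E_*>0$, condition (P) reads $t_b^2+t_c^2=E_*^2$ and leaves $t_a,t_d$ free. In the variable $\tilde x=E_*x-1$, Eq. (4) becomes

$$\tilde x\mapsto\lambda^2\tilde x+D,\qquad \lambda=-\frac{t_ct_d}{t_at_b},\qquad D=\frac{t_b^2+t_c^2-t_a^2-t_d^2}{t_a^2}. \tag{5}$$

The correlation of Ref. [3] is $D=0$, which puts the chain in the SSH class. In a periodic chain a gap closes only if $T=\pm1$, so both $D=0$ and $\lambda^2=1$ are needed there. With disorder, we shall see that $\mu=0$ suffices. The chain is skew unless $D$ is a fixed multiple of $1-\lambda^2$.

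Now let $\epsilon=E-E_*$ be small and nonzero. Since $\det T=1$,

$$g_E(x)=\frac{T_{12}}{T_{22}}+\frac{T_{22}^{-2}\,x}{1+xT_{21}/T_{22}}.$$

The $x^2$ term of Eq. (3) shows that $T_{21}/T_{22}=-\epsilon/\chi_1^2+O(\epsilon^2)$. In the skew class we use the variable $x\operatorname{sgn}\epsilon$. In the SSH class we use $(x-x_0)/\epsilon$. In both cases the map takes the form

$$g(x)=B+\frac{Ax}{1-\delta Cx},\qquad\delta=|\epsilon|^m. \tag{6}$$

Up to errors $O(\epsilon)$, we have $A=\lambda^2$, $C=\chi_1^{-2}>0$, and

$$m=1,\ \ B=\lambda\omega\operatorname{sgn}\epsilon\quad\text{(skew)};\qquad m=2,\ \ B=\partial_Eg_{E_*}(x_0)>0\quad\text{(SSH)}. \tag{7}$$

The factor $x\mapsto x/(1-\delta Cx)$ can carry a point across $\infty$. We count $\infty$ as negative, and let $J$ be the net number of such crossings per step, from positive to negative $x$. Then

$$|\mathcal N(E)-\mathcal N(E_*)|=J. \tag{8}$$

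This is Sturm's oscillation argument. The eigenvalues of an open chain of $MN-1$ sites are the energies at which the orbit of $\infty$ ends at $\infty$ after $M$ cells. By Eq. (3) the endpoint turns monotonically with $E$, and at $E_*$ the orbit stays at $\infty$. Hence the number of eigenvalues between $E_*$ and $E$ equals the number of crossings, up to $O(1)$. The maps preserve circular order, so changing the starting point also changes the count by $O(1)$.

## III. The stationary distribution and the spectral quantities

### A. The setting

We analyse Eq. (6) with no sign assumption on $B$ or $C$. Write $A=e^\xi$. Consider any sequence of such random maps with the following properties:

- $\delta\downarrow0$, and $|\xi|,|B|,|C|\le K$ for a fixed $K$.
- $(A,B,C)$ converges in law to $(A_0,B_0,C_0)$, with $\langle\xi_0\rangle=0<\langle\xi_0^2\rangle$.
- Neither of the following recursions has a deterministic finite fixed point:

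$$x\mapsto A_0x+B_0,\qquad z\mapsto(z+C_0)/A_0. \tag{9}$$

These recursions are the limits of $g$ at bounded $x$ and at bounded $z=-1/(\delta x)$. All estimates below hold uniformly for sufficiently late terms of the sequence.

We use a theorem of Babillot, Bougerol and Elie, completed by Brofferio [17]. *An affine recursion with bounded $(\xi_0,B_0)$, with $\langle\xi_0\rangle=0<\langle\xi_0^2\rangle$, and with no deterministic fixed point has a nonzero invariant Radon measure $\nu_0$ on $\mathbb R$, unique up to a factor.* We define its *skewness* as

$$p=\lim_{r\to\infty}\frac{\nu_0([0,r])}{\nu_0([-r,r])}. \tag{10}$$

Let $q$ be the skewness of the second recursion in (9). The tails of $\nu_0$ are studied in Refs. [18], and our argument will also show that the limit exists.

Set $\Lambda=\ln(1/\delta)$, $s^2=\langle\xi^2\rangle$ and $\phi(y)=\int_0^ye^{\alpha u}du$. Choose $\alpha$ so that $\langle\phi(\xi)\rangle=0$. This average increases with $\alpha$, with derivative $s^2/2$ at $\alpha=0$. Hence $\alpha$ is unique and tends to zero, and

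$$\langle\xi\rangle=-\tfrac12\alpha s^2[1+O(\alpha)],\qquad\langle\phi(y+\xi)\rangle=\phi(y). \tag{11}$$

Our small parameter is $\rho=|\alpha|+1/\Lambda$. On any interval $I$ of length at least $\Lambda/2$,

$$\max_Ie^{\pm\alpha u}\le2\rho\int_Ie^{\pm\alpha u}du. \tag{12}$$

Let $\nu$ be any stationary probability measure on the circle. Let $X$ have law $\nu$, independently of $g$, and put $X'=g(X)$. Let $Y$ and $Y'$ be $\ln|X|$ and $\ln|X'|$, truncated to $[0,\Lambda]$.

The map (6) shifts $1/x$ by $-\delta C$, multiplies $x$ by $A$, and shifts $x$ by $B$. With $K_1=K+2\ln(1+K)$ and a large constant $R_0$, this gives three facts.

1. Always $|Y'-Y|\le K_1$.
2. If $R_0\le Y\le\Lambda-R_0$, then $Y'=Y+\xi+O(w(Y))$, where $w(y)=e^{-y}+e^{y-\Lambda}$.
3. The sign of $X$ changes only when $Y,Y'\le R_0$, or at a crossing of $\infty$, in which case $Y,Y'\ge\Lambda-R_0$.

We also need a comparison between neighbouring windows. For each $r$ there is a constant $c_r$ such that

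$$\Pr(|Y-u|\le r)\le c_r\Pr(|Y-u|\le K_1)\qquad(R_0\le u\le\Lambda-R_0). \tag{13}$$

By stationarity and fact 1, it suffices to show the following. From any point of the larger window, $Y$ reaches or passes $u$ within a bounded number of steps, with probability bounded below.

There is an $\eta>0$ such that $\xi>2\eta$ and $\xi<-2\eta$ each have probability at least $\eta$. Take $R_0$ so large that the error in fact 2 is below $\eta$. In $[R_0,\Lambda-R_0]$, the variable $Y$ can then move towards $u$ by $\eta$ per step.

To leave the zone $Y<R_0$, choose a map $g_1$ of slope greater than one in the support of the first recursion (9). Let $x_1$ be its fixed point, and choose $g_2$ in the support with $g_2(x_1)\ne x_1$. One of $x$ and $g_2(x)$ is at least a fixed distance from $x_1$, so a bounded number of applications of $g_1$ expels it from the zone. All nearby maps do the same, and their probabilities are bounded below by convergence in law. The zone $Y>\Lambda-R_0$ is treated in the same way in the variable $z$. This proves Eq. (13).

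### B. A flux identity

Let $F$ be bounded, zero for $y\le R_0$, and equal to a constant $F_\infty$ for $y\ge\Lambda-R_0$. Stationarity of $F(Y)\mathbf 1_{\pm X>0}$ and fact 3 give

$$\langle F(Y')-F(Y);\ \pm X>0\rangle=\pm JF_\infty. \tag{14}$$

Here the semicolon restricts the average to the stated event. Writing $f^+=\max(f,0)$, define

$$k(y)=\langle\phi(y+\xi)^+\rangle-\phi(y)^+,\qquad\ell_\pm(u)=e^{\alpha u}\langle k(Y-u);\ \pm X>0\rangle.$$

Put $\ell=\ell_++\ell_-$ and $\ell_*=\ell(\Lambda/2)$.

By Eq. (11), $k(y)$ is the average of $|\phi(y+\xi)|$ restricted to steps that cross zero. It is therefore continuous, nonnegative and supported in $[-K,K]$, and $\int k=\tfrac12s^2[1+O(\alpha)]$. It converges uniformly to a function $k_0$ with $k_0(0)>0$.

Let $R_1=R_0+K_1$ and $R_1\le u\le v\le\Lambda-R_1$. In Eq. (14) choose

$$F(y)=[\phi(y)-\phi(u)]^+-[\phi(y)-\phi(v)]^+.$$

Using $\phi(y)-\phi(u)=e^{\alpha u}\phi(y-u)$ and fact 2, we get

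$$\ell_\pm(u)-\ell_\pm(v)=\pm J[\phi(v)-\phi(u)]+O\big(\langle w(Y)e^{\alpha Y};\ u-K_1\le Y\le v+K_1\rangle\big). \tag{15}$$

To control the error, fix $R\ge R_1$ and let $M_R$ be the maximum of $\ell$ on $[R,\Lambda-R]$. Since $k$ is bounded below near zero,

$$e^{\alpha u}\Pr(|Y-u|\le K_1)=O(M_R)\qquad(R+K_1\le u\le\Lambda-R-K_1).$$

Equation (13) with $r=2K_1+1$ then gives $\langle e^{\alpha Y};Y\in I\rangle=O(M_R)$ for every unit interval $I$ that meets $[R-K_1,\Lambda-R+K_1]$. These constants do not depend on $R$.

Adding the two equations (15) removes $J$ and leaves $|\ell(u)-\ell_*|=O(M_Re^{-R})$ on $[R,\Lambda-R]$. For a large fixed $R$ we therefore have $M_R\le2\ell_*$. One more use of Eq. (13) gives

$$\langle e^{\alpha Y};\ Y\in I\rangle=O(\ell_*)\quad\text{for every unit interval }I\subset[0,\Lambda]. \tag{16}$$

Equation (15) now becomes

$$\ell_\pm(u)-\ell_\pm(v)=\pm J[\phi(v)-\phi(u)]+O\big(\ell_*(e^{-u}+e^{v-\Lambda})\big). \tag{17}$$

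In particular, $\ell(u)=\ell_*[1+O(w(u))]$.

Let $I$ be either half of $[0,\Lambda]$, and integrate $e^{-\alpha u}\ell(u)=\langle k(Y-u)\rangle$ over $I\cap[R_1,\Lambda-R_1]$. Equations (12) and (16) bound the contributions from the ends, so

$$\Pr(Y\in I)=\frac{2\ell_*}{s^2}\int_Ie^{-\alpha u}du\,[1+O(\rho)],\qquad\ell_*=\frac{s^2}{2}\,\frac{\alpha}{1-e^{-\alpha\Lambda}}\,[1+O(\rho)]. \tag{18}$$

The second relation follows because the total probability is one. Expressions at $\alpha=0$ are understood as limits.

### C. The Lyapunov exponent

The matrix of the map (6) is

$$\begin{pmatrix}1&B\\0&1\end{pmatrix}\begin{pmatrix}e^{\xi/2}&0\\0&e^{-\xi/2}\end{pmatrix}\begin{pmatrix}1&0\\-\delta C&1\end{pmatrix}.$$

By the Furstenberg-Kifer formula [19], $\gamma$ is the maximum over stationary measures of the mean logarithmic growth of a vector in one step, in any norm. We use the norm $\max(|v_1|,\delta^{-1/2}|v_2|)$, in which the two outer factors are $1+O(\delta^{1/2})$. With $y=Y-\Lambda/2$, the middle factor contributes $-\xi/2+(y+\xi)^+-y^+$. Averaging gives

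$$\gamma=\frac{\langle\xi\rangle}2\big[\Pr(y>0)-\Pr(y\le0)\big]+e^{-\alpha\Lambda/2}\ell_*[1+O(\alpha)]+O(\delta^{1/2}).$$

By Eq. (18), the first bracket is $-\tanh(\alpha\Lambda/4)+O(\rho)$. Equation (11) and the identity $\tanh(t/2)+1/\sinh t=\coth t$ now yield

$$\gamma=\frac{s^2\alpha}{4}\coth\frac{\alpha\Lambda}{2}\;[1+O(\rho)]. \tag{19}$$

### D. The crossing rate

Equation (17) with $u=R_1$ and $v=\Lambda-R_1$ shows that $J\phi(\Lambda)=O(\ell_*)$. By Eq. (12), both $J/\ell_*$ and $Je^{\alpha\Lambda}/\ell_*$ tend to zero.

By Eq. (16), the measures $\nu/\ell_*$ are bounded on compact subsets of $\mathbb R$. Every subsequence therefore has a further subsequence that converges vaguely to a Radon measure $\nu_0$. For continuous $f$ of compact support, $\langle f(g(x))\rangle$ converges uniformly to $\langle f(A_0x+B_0)\rangle$, and the supports stay bounded by fact 1. So $\nu_0$ is invariant under the first recursion (9).

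For fixed $u$, the ratio $\ell_\pm(u)/\ell_*$ converges to

$$\ell^0_\pm(u)=\int_{\pm x>0}k_0(\ln|x|-u)\,\nu_0(dx).$$

Equation (17) gives $\ell^0_\pm(u)=p_\pm+O(e^{-u})$, for constants with $p_++p_-=1$. Integrating over $u$ gives

$$\nu_0(0<\pm x<r)=\frac{2p_\pm}{\langle\xi_0^2\rangle}\ln r+O(1).$$

Thus $\nu_0\neq0$ and the limit (10) exists. By uniqueness, $p_+=p$ for every subsequence.

The same argument applies to $e^{\alpha\Lambda}\nu/\ell_*$ in the variable $z$. Here $\ln|z|=\Lambda-\ln|x|$, the signs of $z$ and $x$ are opposite, and $k_0(-y)$ is the kernel belonging to $-\xi_0$. Hence $\ell_+(\Lambda-u)/\ell_*$ tends to $1-q+O(e^{-u})$.

Finally, put $v=\Lambda-u$ in Eq. (17), pass to the limit, and then let $u\to\infty$. We obtain $J\phi(\Lambda)/\ell_*\to p+q-1$. With Eq. (18), this is

$$J=[\,p+q-1+o(1)\,]\;\frac{s^2\alpha^2}{8\sinh^2(\alpha\Lambda/2)}. \tag{20}$$

Equations (19) and (20) already extend Ref. [13]. That work considers $T=\pm[1+\epsilon G+O(\epsilon^2)]\operatorname{diag}(\lambda,1/\lambda)$ with $\mu=0$, and requires $G_{12}$ and $G_{21}$ to have fixed signs. In the variable $x/\epsilon$ this is Eq. (6), with $\delta=\epsilon^2$, $B_0=G_{12}$ and $C_0=-\lambda^2G_{21}$. So for arbitrary signs,

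$$\gamma=\frac{\sigma^2}{|\ln|\epsilon||}+O\big(\ln^{-2}|\epsilon|\big),$$

provided $G_{12}$ is not a fixed multiple of $1-\lambda^2$ and $G_{21}$ is not a fixed multiple of $1-\lambda^{-2}$. The error is also smaller than that of Ref. [13] by the cube of a double logarithm.

## IV. Topological phase transition

### A. Evaluation of the skewness

Let $\mathcal Df(x)=\langle f(A_0x+B_0)\rangle-f(x)$, and normalize $\nu_0$ as in Section III D. Suppose $f$ is measurable and locally bounded, with $f=c_\pm\ln|x|+d_\pm+O(|x|^{-1/2})$ as $x\to\pm\infty$. Then

$$\int\mathcal Df\,d\nu_0=p\,c_++(1-p)\,c_-. \tag{21}$$

To see this, take the ramps $r_u^\pm=(\ln|x|-u)^+\mathbf 1_{\pm x>0}$ with $u\ge R_1$. The limit of Eq. (14), divided by $\ell_*$, shows that $\int\mathcal Dr_u^\pm\,d\nu_0$ does not depend on $u$. It equals $\ell_\pm^0(u)+O(e^{-u})$, and hence it equals $p_\pm$. Any $f$ as above is a combination of four ramps and a $\nu_0$-integrable function. The latter contributes zero by invariance.

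Equation (21) decides when the skewness is extreme:

$$\begin{aligned}p=0&\iff A_0c+B_0\le c\ \text{ almost surely, for some real }c,\\ p=1&\iff A_0c+B_0\ge c\ \text{ almost surely, for some real }c.\end{aligned} \tag{22}$$

By reflection it suffices to prove the first line. Suppose such a $c$ exists, and translate it to zero, so that $B_0\le0$. Equation (21) with $f=\mathbf 1_{x>0}$ shows that no $\nu_0$-mass leaves the positive axis in one step. By invariance none ever leaves. But every $x>0$ leaves with positive probability, through contractions followed by a step with $B_0<0$. So $\nu_0((0,\infty))=0$ and $p=0$.

Suppose no such $c$ exists. The support of $\nu_0$ is closed and invariant, so it is unbounded above, since its maximum would otherwise serve as $c$. Let $U(x)=\ln x+x^{-1/2}$. For large $x$, Jensen's inequality gives

$$\mathcal DU=x^{-1/2}\big(\langle A_0^{-1/2}\rangle-1\big)+O(1/x)>0.$$

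Take $f=[U(x)-U(x_1)]\mathbf 1_{x>x_1}$ with $x_1$ large. Then $\mathcal Df\ge0$ everywhere, strictly so for $x>x_1$. Equation (21) gives $p>0$, which proves (22).

The skewness is also continuous in the law of $(A_0,B_0)$, among the laws allowed in Section III A. Given a convergent sequence of laws with skewnesses $p_j$, take $C=1$, so that $q=1$. Choose $\delta_j\to0$ so small that $2\Lambda^2J/s^2$ is within $1/j$ of $p_j$. Equation (20), applied to this sequence, gives $p_j\to p$.

At weak disorder $p$ is explicit. Let $\xi_0=s\hat\xi$ and $B_0=\bar B+\tau\hat\zeta$. Here $\hat\xi$ and $\hat\zeta$ are uniformly bounded, with mean zero, variance one and covariance $O(s)$. Let $s\to0$ with $\beta=2\bar B/(s\tau)$ bounded. Rescaling $x$ does not change $p$, so we may take $B_0=s\hat\zeta+s^2\beta/2$.

If $f$ is smooth and $f-c_\pm\ln|x|$ is smooth in $1/x$ at $\pm\infty$, Taylor's theorem gives

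$$\mathcal Df=s^2\mathcal Lf+O\!\left(\frac{s^3}{1+|x|}\right),\qquad\mathcal L=\tfrac12(1+x^2)\partial_x^2+\tfrac12(x+\beta)\partial_x.$$

The remainder decays because $f(e^\xi x+B)-f(x)-c_\pm\xi$ is smooth in $(\xi,B,1/x)$ and vanishes at $1/x=0$. Define two test functions by

$$h'(x)=\frac{e^{-\beta\arctan x}}{\sqrt{1+x^2}},\qquad h_1'(x)=h'(x)\arctan x.$$

They satisfy $\mathcal Lh=0$ and $\mathcal Lh_1=h'/2$. Equation (21) for $h_1$ gives $s^2\int(1+|x|)^{-1}d\nu_0=O(1)$. For $h$ it then gives $pe^{-\pi\beta/2}-(1-p)e^{\pi\beta/2}=O(s)$. Hence

$$p=\frac1{1+e^{-2\pi\bar B/(s\tau)}}+O(s). \tag{23}$$

### B. The scaling laws of the two classes

We return to the chain. Since $C_0>0$ and $A_0-1$ takes both signs, the second recursion (9) has no fixed point, and $q=1$ by Eq. (22). In the SSH class $B_0>0$ as well, so the first recursion also has skewness one. In the skew class, reversing $\epsilon$ reverses $B_0$ and exchanges $p$ with $1-p$.

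Replacing $A$ by $\lambda^2$ changes $\alpha$ and $s^2$ by $O(\epsilon)$. This changes Eqs. (19) and (20) by a negligible factor $1+O(\epsilon\Lambda)$. We also have $s^2=4\sigma^2+O(\alpha^2+|\epsilon|)$. Within the SSH class, $x_0=\langle\lambda\omega(1-\lambda^2)\rangle/\langle(1-\lambda^2)^2\rangle$ depends continuously on the ensemble, so the coefficients (7) converge as required. With Eq. (8), we have proved our main result.

> **Scaling laws.** Let ensembles obeying (P) converge weakly to a critical ensemble with $\sigma>0$, and let $E\to E_*$ at any relative rate. Suppose that either the limit is skew ($m=1$) or all the ensembles are in the SSH class ($m=2$). Put $L=\ln(1/|E-E_*|)$. Let $\alpha\simeq-\mu/\sigma^2$ be the nonzero root of $\langle|\lambda|^{2\alpha}\rangle=1$, with $\alpha=0$ if $\mu=0$. Then
>
> $$\gamma(E)=\sigma^2\alpha\coth\frac{m\alpha L}{2}\;\big[1+O(|\alpha|+1/L)\big], \tag{24}$$
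>
> $$|\mathcal N(E)-\mathcal N(E_*)|=[P_\pm+o(1)]\,\frac{\sigma^2\alpha^2}{2\sinh^2(m\alpha L/2)}. \tag{25}$$
>
> The sign $\pm$ is that of $E-E_*$. In the SSH class $P_+=P_-=1$. In the skew class $P_+=p$ and $P_-=1-p$, where $p$ is the skewness of the limiting recursion (4).

The leading behaviour is as follows.

| | SSH class | Skew class |
|---|---|---|
| $\gamma(E)$ at $\mu=0$ | $\sigma^2/L$ | $2\sigma^2/L$ |
| States per cell between $E_*$ and $E>E_*$, at $\mu=0$ | $\sigma^2/(2L^2)$ | $2p\,\sigma^2/L^2$ |
| States per cell between $E<E_*$ and $E_*$, at $\mu=0$ | $\sigma^2/(2L^2)$ | $2(1-p)\sigma^2/L^2$ |
| Power of $\lvert E-E_*\rvert$ in Eq. (25), for small $\mu\ne0$ and $P_\pm>0$ | $2\lvert\alpha\rvert$ | $\lvert\alpha\rvert$ |

The SSH column agrees with Refs. [12,13], and its crossover functions are familiar from the continuum random-mass model [20]. In the skew class the total weight $2\sigma^2/L^2$ is independent of the mismatch $D$. An arbitrarily small mismatch therefore doubles the asymptotic weight, unless it is a fixed multiple of $1-\lambda^2$.

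### C. An example for every cell size

Take $N\ge3$, $V_j=0$ and $t_1=\dots=t_{N-2}=1$. Let $t_{N-1}$ and $t_N$ be *independent* copies of a nonconstant random variable $t$. Condition (P) holds at all the energies $E_*=2\cos(\pi j/N)$, $j=1,\dots,N-1$. At each of them $|\lambda|=t_{N-1}/t_N$, so each is critical.

Free propagation through the uniform segment gives $\psi_{N-1}/(t_{N-1}\psi_N)=E_*-x$. Hence $g_{E_*}(x)=[E_*-t_{N-1}^2(E_*-x)]/t_N^2$. For $E_*\ne0$, the variable $\tilde x=2x/E_*-1$ obeys

$$\tilde x\mapsto\lambda^2\tilde x+D,\qquad D=\frac{2-t_{N-1}^2-t_N^2}{t_N^2}. \tag{26}$$

A common fixed point would impose a linear relation on the independent variables $t_{N-1}^2$ and $t_N^2$, which is impossible. This SSH$_{2n+2}$ chain therefore has $2n$ skew spikes in addition to the ordinary one at zero energy, although no two hoppings are correlated.

All the positive critical energies have the same skewness $p$, and the negative ones have $1-p$. By Eq. (22), $p=1$ if $t\le1$ always, and $p=0$ if $t\ge1$ always. Otherwise the support of (26) contains translations in both directions, so $0<p<1$. Rescaling $t$ preserves criticality, so by continuity *every $p\in[0,1]$ occurs*.

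For weak disorder, let $\ln t$ have variance $W^2$, fluctuations bounded by $O(W)$, and mean $O(W^2)$. Expanding Eq. (26) gives

$$s=2\sqrt2\,W,\qquad\tau=2\sqrt2\,W+O(W^2),\qquad\langle D\rangle=-4\langle\ln t\rangle+O(W^3).$$

To first order, $\xi$ and $D$ involve the difference and the sum of the two logarithms, so their normalized covariance is $O(W)$. Equation (23) gives

$$p=\frac1{1+e^{\pi\langle\ln t\rangle/W^2}}+O(W). \tag{27}$$

## V. The edge states

It remains to justify condition (P). Take an arbitrary ensemble and a fixed energy $E_*$. Cut the chain so that it starts at site 1 of a cell, which imposes the initial ratio $x=\infty$.

Let $Q(x)$ be the probability that the solution of Eq. (1) with initial ratio $x$ is square summable. The Wronskian is constant, so two independent solutions cannot both be square summable. Hence $Q(x)\le1-Q(\infty)$ for every finite $x$.

Let $x_M$ be the image of $\infty$ after $M$ cells. By independence, $Q(x_M)$ is the conditional probability, given these cells, that $E_*$ is an eigenvalue. By Lévy's zero-one law it tends to one almost surely on that event. If $Q(\infty)>0$, then $Q$ takes values arbitrarily close to one, which is possible only at $\infty$. So $Q(\infty)=1$, and $Q$ vanishes elsewhere. The relation $Q(\infty)=\langle Q(x_1)\rangle$ now forces $x_1=\infty$ almost surely, which is (P).

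Under (P), the norm of the solution in cell $M+1$ is comparable to $|\lambda_1\cdots\lambda_M|$. This decays exponentially if $\mu<0$. It does not tend to zero if $\mu\ge0$, by the law of large numbers or by recurrence of a centred random walk. We conclude:

> **Edge state criterion.** The semi-infinite chain has an eigenstate at a prescribed energy $E_*$ with positive probability if and only if (P) holds and $\mu<0$. The state then exists almost surely, and its decay length is $1/|\mu|$ cells.

Sufficiency is the known mechanism of Refs. [4,5]. Necessity shows that no other correlation within independent cells can fix the energy. In particular, chiral symmetry alone does not fix the nonzero edge energies of SSH$_4$, since independent fluctuations of $t_b$ and $t_c$ violate (P).

Among ensembles obeying (P), the sign of $\mu$ is a bulk index that decides whether the edge state exists. It can change only where $\gamma(E_*)$ vanishes. The transitions of Section IV are topological in this sense.

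## VI. Tuning the skewness by flux in a diamond network

Reference [3] proposed realizing SSH$_4$ in a chain of diamonds with unit hoppings, where diamond $j$ encloses a flux $\Phi_j$. Eliminating the apex sites gives

$$(E^2-4)\psi_j=2\cos\theta_{j-1}\,\psi_{j-1}+2\cos\theta_j\,\psi_{j+1},\qquad\theta_j=\pi\Phi_j/\Phi_0.$$

We keep the angles in a compact subset of $[0,\pi/2)$. In each cell of four diamonds, give two adjacent diamonds the same fixed angle $\theta_0$. Give the other two independent copies of a nonconstant random angle $\theta$.

This is the example of Section IV C with $t=\cos\theta/\cos\theta_0$. The network therefore has skew critical points at

$$E_*=\pm\big(4\pm2\sqrt2\cos\theta_0\big)^{1/2}.$$

Passing from $E^2-4$ to $E$ shifts $L$ by a bounded amount, so Eqs. (24) and (25) still hold. At the highest critical energy, the fraction of the spike on the upper side is $p$.

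Changing $\theta_0$ leaves $\mu=0$ and $\sigma$ unchanged. As $\theta_0$ sweeps upward through the range of $\theta$, the skewness goes continuously from one to zero. A single external flux thus moves the spike from one side of the critical energy to the other, at constant total weight.

## VII. Conclusion

For any cell size, an edge state has a disorder-independent energy exactly when (P) holds and $\mu<0$. The hidden SSH correlation of Ref. [3] is needed to close the gap of the periodic chain, but a disordered chain has a transition without it. These transitions fall into two classes, described by Eqs. (24) and (25). The skew class has its own amplitudes, half the SSH power-law exponent near criticality, and a continuously variable asymmetry.

The results assume independent cells with bounded parameters, and the scaling laws also require $\sigma>0$. We have not obtained a rate for the $o(1)$ term in Eq. (25). At an SSH critical point such a rate is known [12].

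## References

1. W. P. Su, J. R. Schrieffer and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).
2. M. Atala *et al.*, Nat. Phys. **9**, 795 (2013).
3. S. Bid and A. Chakrabarti, arXiv:2108.09525.
4. A. M. Marques and R. G. Dias, arXiv:2001.09676.
5. Z. Wang *et al.*, Nat. Phys. **19**, 992 (2023).
6. M. Röntgen *et al.*, Phys. Rev. B **110**, 035106 (2024).
7. L. Eek, X. Chen, M. Röntgen, W. Gao and C. Morais Smith, arXiv:2610.29028.
8. *Topological Anderson insulators by latent symmetry*, arXiv:2501.01666.
9. R. Moola, A. Mckenna and M. Hilke, arXiv:2507.01846.
10. F. J. Dyson, Phys. Rev. **92**, 1331 (1953).
11. M. Kotowski and B. Virág, Commun. Math. Phys. **352**, 905 (2017).
12. J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2303.09816.
13. J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2411.11063.
14. G. Giacomin and R. L. Greenblatt, arXiv:2105.00018; O. Collin, G. Giacomin, R. L. Greenblatt and Y. Hu, arXiv:2501.08797. Both build on B. Derrida and H. J. Hilhorst, J. Phys. A **16**, 2641 (1983).
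15. C. Hagendorf and C. Texier, J. Phys. A **41**, 405302 (2008).
16. A. Comtet, J. M. Luck, C. Texier and Y. Tourigny, arXiv:1208.6430.
17. M. Babillot, P. Bougerol and L. Elie, Ann. Probab. **25**, 478 (1997); S. Brofferio, Ann. Inst. H. Poincaré Probab. Statist. **39**, 371 (2003).
18. D. Buraczewski, arXiv:0710.3687; S. Brofferio, D. Buraczewski and E. Damek, arXiv:0809.1864.
19. H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983).
20. J.-P. Bouchaud, A. Comtet, A. Georges and P. Le Doussal, Ann. Phys. (N.Y.) **201**, 285 (1990).
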